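\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\St}{\mathbb{S}^{2}}
\newcommand{\nt}{\nabla_{T}}
\newcommand{\av}{\fint_{\St}}
\newcommand{\avn}{\fint_{\Sn}}

\begin{document}

\begin{center}
{\Large\bf A direct proof of the rigidity estimates for isometric\\[3pt]
and conformal maps from $\St$ to $\R^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give one short proof of the two sharp estimates of Luckhaus and Zemas for the distance of a map in $W^{1,2}(\St;\R^3)$ from the rigid motions and from the M\"obius transformations of $\St$. It consists in applying Wente's isoperimetric inequality to six explicit perturbations of the map and adding the results. The argument is global from the start. It needs no compactness theorem, no coercivity estimate for the linearized problem and no Lipschitz truncation, and its constants are computable. The isometric estimate in dimensions $n\geq4$ is also proved directly.
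\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the quantitative stability of the isometry group and of the conformal group of the sphere, within the class of Sobolev maps into the ambient space. By {\sc Liouville}'s theorem, a conformal diffeomorphism of $\St$ is a M\"obius transformation. Such rigidity is lost when the image is free to move in $\R^3$: every smooth embedded sphere has a conformal parametrization, and the {\sc Nash--Kuiper} theorem (cf.~\cite{Kuiper}, \cite{Nash}) produces $C^1$ isometric embeddings of $\St$ into arbitrarily small balls. {\sc S.~Luckhaus} and {\sc K.~Zemas} \cite{LZ} showed that stability is restored, with optimal exponents, once the enclosed volume is taken into account.

With the notation of Section \ref{sec:notation}, the \textit{signed volume}, the \textit{isometric deficit} and the \textit{isoperimetric deficit} of $u\colon\Sn\to\R^n$ are
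\[
V_n(u):=\avn\langle u,J(u)\rangle,\qquad
\delta(u):=\big\|(\sigma_{n-1}-1)_+\big\|_{L^2},\qquad
\varepsilon(u):=\big(1-|V_n(u)|\big)_+,
\]
where $\sigma_{n-1}$ is the largest singular value of $\nt u$. In the \textit{isometric case} the result reads as follows.

\begin{theorem}[cf.~{\cite[Theorem 1.2]{LZ}}]\label{thm:isom}
There is $c_1>0$ such that every $u\in W^{1,2}(\St;\R^3)$ satisfies
\begin{equation}\label{eq:isom}
\min_{O\in O(3)}\av|\nt u-OP_T|^2\leq c_1\big(\delta(u)+\delta(u)^2+\varepsilon(u)\big).
\end{equation}
\end{theorem}

The term $\delta(u)^2$ is missing from the statement in the arXiv version of \cite{LZ}. It can be dropped under any a priori bound on $\delta(u)$, but not in general: for $u(x)=\Lambda x$ with $\Lambda>1$ one has $\delta(u)=\Lambda-1$ and $\varepsilon(u)=0$, while the left hand side equals $2(\Lambda-1)^2$. Thus \eqref{eq:isom} is the correct global form of the estimate, and it is also what the proof in \cite{LZ} gives. In higher dimensions an a priori bound is part of the hypotheses.

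\begin{theorem}[{\cite[Theorem 1.3]{LZ}}]\label{thm:isomn}
Given $n\geq4$ and $M>0$, there is $c_{n,M}>0$ such that every $u\in W^{1,2(n-2)}(\Sn;\R^n)$ with $\|\nt u\|_{L^{2(n-2)}}\leq M$ satisfies
\[
\min_{O\in O(n)}\avn|\nt u-OP_T|^2\leq c_{n,M}\big(\delta(u)+\varepsilon(u)\big).
\]
\end{theorem}

In the \textit{conformal case} the volume is compared with the Dirichlet energy $D_2(u):=\frac12\av|\nt u|^2$, through \textit{Wente's isoperimetric inequality} (cf.~\cite{Wente}):
\begin{equation}\label{eq:wente}
|V_3(u)|\leq D_2(u)^{3/2}\qquad\text{for all }u\in C^\infty(\St;\R^3).
\end{equation}
Both $V_3$ and \eqref{eq:wente} extend to $W^{1,2}$ by continuity, see Appendix \ref{app:vol}.

\begin{theorem}[{\cite[Theorem 1.4]{LZ}}]\label{thm:conf}
There is $c_2>0$ with the following property. If $u\in W^{1,2}(\St;\R^3)$ and $V_3(u)\neq0$, then for $\lambda:=D_2(u)^{1/2}$ and some M\"obius transformation $\phi$ of $\St$,
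\begin{equation}\label{eq:conf}
\av\Big|\frac1\lambda\nt u-\nt\phi\Big|^2\leq c_2\left(\frac{D_2(u)^{3/2}}{|V_3(u)|}-1\right).
\end{equation}
\end{theorem}

Let us recall how these results were obtained. The proof of Theorem \ref{thm:conf} in \cite{LZ} starts from the compactness, modulo symmetries, of optimizing sequences for \eqref{eq:wente} (cf.~\cite{BC}, \cite{CM}), which reduces the problem to a neighbourhood of the identity. There the second variation is diagonalized on vector spherical harmonics, and its kernel is removed by the Inverse Function Theorem and a degree argument. The extension to all dimensions by {\sc A.~Guerra}, {\sc X.~Lamy} and {\sc K.~Zemas} \cite{GLZ} has the same architecture and relies on the linear estimate of \cite{LZ}. Theorems \ref{thm:isom} and \ref{thm:isomn} are proved in \cite{LZ} separately, by Lipschitz truncation, another compactness argument and a local analysis.

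Short proofs are known for \textit{sphere-valued} maps of degree $\pm1$, where \eqref{eq:conf} goes back to \cite{BMS}; see {\sc J.~Hirsch} and {\sc K.~Zemas} \cite{HZ} and {\sc P.~Topping} \cite{Topping}. In that setting one can arrange that $u$ has mean zero, and since $|u|=1$, the excess energy is then exactly the \textit{Poincar\'e deficit}
\[
p(u)=D_2(u)-\av|u|^2,
\]
which measures the distance of $u$ from the linear maps. For $\R^3$-valued maps there is no evident lower bound for $\av|u|^2$. Our point is that \eqref{eq:wente} itself provides one, with the sharp error. This leads to the following estimate, from which Theorems \ref{thm:isom} and \ref{thm:conf} each follow in a few lines.

\begin{theorem}\label{thm:core}
There is $c_0>0$ such that every $u\in W^{1,2}(\St;\R^3)$ with $D_2(u)=1$ satisfies
\begin{equation}\label{eq:core}
\min_{O\in O(3)}D_2(u-Ox)\leq c_0\big(1-|V_3(u)|+|\beta(u)|^2\big),
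\qquad\text{where }\ \beta(u):=\frac12\av|\nt u|^2\,x.
\end{equation}
\end{theorem}

The proof uses the variations $x_ju$, $j=1,2,3$. Balancing a measure by a M\"obius transformation and testing with the coordinate functions is an idea of {\sc J.~Hersch} \cite{Hersch}. Summing the second variations in the directions $x_ju$ is how {\sc R.~Frank} and {\sc E.~Lieb} \cite{FL} identify the optimizers of the Sobolev and Hardy--Littlewood--Sobolev inequalities (see \cite{CaseM}, \cite{PWW} for recent uses of their method). We add two observations. First, the method suits the volume, because multiplying $u$ by a scalar function $f$ multiplies the density $\langle u,J(u)\rangle$ by $f^3$. Second, it applies to maps that are not optimizers, and gives the optimal exponent, if the variations are continued along curves that consist of M\"obius transformations when $u$ is the identity. The Taylor remainder is then quadratic in $u-x$ and can be absorbed. The other step, which passes from $p(u)$ to a rotation by comparing the volume with the determinant of the linear part of $u$, is a global version of an argument in \cite[Subsection 3.3]{LZ}; see also \cite{HZ}.

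Besides textbook facts, we use only the inequality \eqref{eq:wente}, without its equality cases. Even its sharp constant can be recovered from the argument (Remark \ref{rem:sharp}). The linear estimates of \cite{LZ} are not needed and are not discussed, nor is the conformal case for $n\geq4$.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:core} contains the proof of Theorem \ref{thm:core}. The isometric case is treated in Section \ref{sec:isom} and the conformal one in Section \ref{sec:conf}. Two brief appendices record the standard properties of the volume and of spherical harmonics that enter the proofs.

\section{Notation}\label{sec:notation}

\begin{tabbing}
\hspace*{3.2cm}\=\kill
$e_j,\ \langle\cdot,\cdot\rangle,\ |\cdot|$ \> standard basis, scalar product and norm (also for matrices)\\
$x,\ x_j,\ Ax$ \> the identity map of $\Sn$, its components, and the map $x\mapsto Ax$\\
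$\fint,\ \|\cdot\|_{L^q}$ \> integral and norms for the uniform probability measure on $\Sn$\\
$\tau_1,\dots,\tau_{n-1}$ \> an oriented local orthonormal tangent frame\\
$\nt u,\ P_T$ \> the tangential gradients of $u$ and of the identity\\
$J(u)$ \> the vector product $\partial_{\tau_1}u\wedge\dots\wedge\partial_{\tau_{n-1}}u$, oriented so that $J(x)=x$\\
$(u,v),\ \|u\|$ \> the energy product $\frac1{n-1}\avn\langle\nt u,\nt v\rangle$ and its seminorm; $\|x\|=1$\\
$p(u)$ \> the Poincar\'e deficit $\|u\|^2-\avn|u|^2\geq0$ of a map with mean zero\\
$D,\ V$ \> short for $D_2$ and $V_3$; on $\St$ one has $D(u)=\|u\|^2$\\
$T$ \> the bounded symmetric trilinear form with $T(u,u,u)=V(u)$, see \eqref{eq:T}\\
$C,\ \lesssim$ \> a constant, and an inequality up to a constant; these are absolute,\\
\> except in Subsection \ref{sub:n} and Remark \ref{rem:sharp}
\end{tabbing}
For $a$ in the open unit ball $B_1\subset\R^3$ we use the M\"obius transformation of $\St$
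\begin{equation}\label{eq:mob}
\phi_a(x):=\frac{1-|a|^2}{|x-a|^2}\,(x-a)-a.
\end{equation}
It preserves orientation, so $D$ and $V$ are invariant under precomposition with it. In particular $D(\phi_a)=V(\phi_a)=1$. Note also that $D$, $V$ and $T$ do not change when constants are added to their arguments.

\section{The common estimate: Proof of Theorem \ref{thm:core}}\label{sec:core}

Throughout this section, $u\in W^{1,2}(\St;\R^3)$ is normalized by
\begin{equation}\label{eq:norm}
\av u=0,\qquad D(u)=1.
\end{equation}
We write $u=Ax+z$, where $z$ collects the spherical harmonics of order at least two. By Appendix \ref{app:sh},
\begin{equation}\label{eq:gap3}
\|Ax\|^2+\|z\|^2=1,\qquad \|z\|^2\leq2p(u),\qquad \av|z|^2\leq\tfrac12\,p(u).
\end{equation}

\subsection{Reduction to the Poincar\'e deficit}

\begin{lemma}\label{lem:rot}
There is $R\in SO(3)$ such that $\|u-Rx\|^2\lesssim 1-V(u)+p(u)$.
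\end{lemma}

\begin{proof}
Since $J(Ax)=(\operatorname{cof}A)x$, we have $V(Ax)=\det A$ and $T(z,Ax,Ax)=\av\langle z,J(Ax)\rangle=0$. Hence, by \eqref{eq:gap3},
\[
V(u)=\det A+3T(Ax,z,z)+V(z)\leq\det A+Cp(u),
\]
and it is enough to find $R$ with $\|u-Rx\|^2\leq4(1-\det A)$. If $\det A\leq0$, any rotation will do. Otherwise $A=RS$, with $R\in SO(3)$ and $S$ symmetric and positive definite. The number $m:=(u,Rx)=\frac13\operatorname{Tr}S$ lies in $(0,1]$, so the inequality of arithmetic and geometric means gives $\det A\leq m^3\leq m$. Thus $\|u-Rx\|^2=2-2m\leq2(1-\det A)$.
\end{proof}

\subsection{Testing Wente's inequality with six competitors}

We begin with three identities for the variations $x_ju$.

\begin{lemma}\label{lem:id}
For every $v\in W^{1,2}(\St;\R^3)$,
\begin{gather}
\sum_{j=1}^3D(x_jv)=D(v)+\av|v|^2,\qquad\quad \sum_{j=1}^3T(v,x_jv,x_jv)=V(v),\label{eq:sums}\\
(v,x_jv)=\frac12\av\big(|\nt v|^2+|v|^2\big)x_j.\label{eq:first}
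\end{gather}
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. The first identity follows from the product rule, since $\sum x_j^2=1$, $\sum x_j\nt x_j=0$ and $\sum|\nt x_j|^2=2$. Next, for a scalar function $f$,
\begin{equation}\label{eq:cube}
\langle fv,J(fv)\rangle=f^3\langle v,J(v)\rangle,
\end{equation}
because every term containing a derivative of $f$ is a determinant with two columns parallel to $v$. Taking $f=1+tx_j$, integrating and comparing the coefficients of $t^2$, we find $T(v,x_jv,x_jv)=\av x_j^2\langle v,J(v)\rangle$. Summation gives the second identity. Finally,
\[
(v,x_jv)=\frac12\av x_j|\nt v|^2+\frac14\av\big\langle\nt x_j,\nt|v|^2\big\rangle,
\]
and \eqref{eq:first} follows from $-\Delta_{\St}x_j=2x_j$.
\end{proof}

The main step is the following. No smallness is assumed in it.

\begin{proposition}\label{prop:key}
For every $u$ as in \eqref{eq:norm} and every $t\in(0,1]$,
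\begin{equation}\label{eq:key}
p(u)\leq\frac{12}{t^2}\big(1-V(u)\big)+40\,|\beta(u)|^2+Ct^2\|u-x\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $D+D^2\geq2D^{3/2}$, inequality \eqref{eq:wente} shows that the polynomial functional
\[
G:=D+D^2-2V
\]
is nonnegative on $W^{1,2}(\St;\R^3)$. It vanishes at every $\phi_a$. Set $w:=u-x$, and for $j=1,2,3$ and $|t|\leq1$ define
\[
v_j(t):=\phi_{te_j/2}+\Big(1+tx_j-\frac{t^2}{3}\Big)w,\qquad g_j(t):=G\big(v_j(t)\big)\geq0.
\]
Then $v_j(0)=u$ and $g_j(0)=2(1-V(u))$. We will add the six inequalities $g_j(\pm t)\geq0$.

\medskip
\noindent\textit{Step 1: the terms of second order.} For $a=te_j/2$, the fraction in \eqref{eq:mob} equals $1+tx_j+t^2(x_j^2-\frac12)+\mathcal O(t^3)$. Therefore, in $W^{1,2}$,
\[
v_j(t)=u+t(x_ju-e_j)+t^2q_j+\mathcal O(t^3),\qquad
q_j:=\big(x_j^2-\tfrac12\big)x-\tfrac12x_je_j-\tfrac13w.
\]
Observe that $\sum_jq_j=-x-w=-u$. By \eqref{eq:sums}, the coefficients of $t^2$ in $V(v_j(t))$ add up to
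\[
3\sum_j\big(T(u,x_ju,x_ju)+T(u,u,q_j)\big)=3V(u)-3V(u)=0.
\]
Likewise $D(v_j(t))=1+2b_jt+d_jt^2+\mathcal O(t^3)$, where $b_j:=(u,x_ju)$ and
\[
\sum_jd_j=\sum_j\big(D(x_ju)+2(u,q_j)\big)=1+\av|u|^2-2=-p(u).
\]
The coefficient of $t^2$ in $D+D^2$ is $3d_j+4b_j^2$. Hence, with $b:=(b_1,b_2,b_3)$,
\[
\frac12\sum_jg_j''(0)=-3p(u)+4|b|^2.
\]
By \eqref{eq:first}, $b=\beta(u)+\gamma$, where $\gamma:=\frac12\av|u|^2x$. Split $u$ into its odd and even parts under $x\mapsto-x$. By parity, $\gamma=\av\langle u_{\rm odd},u_{\rm even}\rangle x$. As $u_{\rm even}=z_{\rm even}$ and $\av|u|^2\leq1$, we obtain from \eqref{eq:gap3} that
\[
|\gamma|^2\leq\av|u|^2\cdot\av|z|^2\leq\tfrac12\,p(u).
\]
Using $4|b|^2\leq5|\gamma|^2+20|\beta(u)|^2$, we conclude that
\begin{equation}\label{eq:second}
\frac12\sum_jg_j''(0)\leq-\frac12\,p(u)+20\,|\beta(u)|^2.
\end{equation}

\noindent\textit{Step 2: the remainder.} Write $v_j(t)=\phi+y$, with $\phi:=\phi_{te_j/2}$ and $y:=(1+tx_j-t^2/3)w$. Since $G\geq0$ and $G(\phi)=0$, the expansion of $G$ around $\phi$ has neither a constant nor a linear term. What is left is
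\begin{equation}\label{eq:exact}
g_j(t)=3\|y\|^2+\big(2(\phi,y)+\|y\|^2\big)^2-6T(\phi,y,y)-2T(y,y,y).
\end{equation}
For $|t|\leq1$ and $0\leq k\leq4$ we have
\[
\|\partial_t^k\phi\|\lesssim1,\qquad\|\partial_t^ky\|\lesssim\|w\|\leq2.
\]
Indeed, $\phi$ is smooth on $[-1,1]\times\St$; and $w$ has mean zero, so that $\|x_jw\|^2\leq2\|w\|^2$ by \eqref{eq:sums} and Poincar\'e's inequality. Every term of \eqref{eq:exact} is a bounded multilinear expression in $\phi$ and $y$ in which $y$ occurs at least twice. The Leibniz rule thus gives
\begin{equation}\label{eq:fourth}
\big|g_j^{(4)}(t)\big|\lesssim\|w\|^2\qquad\text{for }|t|\leq1.
\end{equation}

\noindent\textit{Step 3: summation.} By Taylor's formula, \eqref{eq:second} and \eqref{eq:fourth},
\[
0\leq\frac12\sum_j\big(g_j(t)+g_j(-t)\big)
\leq6\big(1-V(u)\big)+t^2\Big(-\frac12\,p(u)+20\,|\beta(u)|^2\Big)+Ct^4\|w\|^2,
\]
which is \eqref{eq:key}.
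\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Both sides of \eqref{eq:core} are unchanged when $u$ is composed with an isometry of $\R^3$. We may therefore assume that \eqref{eq:norm} holds, that $V(u)\geq0$, and that $R$ is the identity in Lemma \ref{lem:rot}. That lemma and Proposition \ref{prop:key} provide an absolute constant $C_*\geq1$ such that
\[
\|u-x\|^2\leq C_*\Big(\frac{1-V(u)}{t^2}+|\beta(u)|^2+t^2\|u-x\|^2\Big)\qquad\text{for all }t\in(0,1].
\]
Choose $t^2=1/(2C_*)$ and move the last term to the left.
\end{proof}

\section{The isometric case: Proof of Theorems \ref{thm:isom} and \ref{thm:isomn}}\label{sec:isom}

In this section we abbreviate $s:=(\sigma_{n-1}-1)_+$, $\delta:=\delta(u)$, $\varepsilon:=\varepsilon(u)$ and $\eta:=\delta+\varepsilon$.

\subsection{The case $n=3$}

When $\eta$ is small, the energy density is almost constant, so $\beta(u)$ is automatically small.

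\begin{proof}[Proof of Theorem \ref{thm:isom}]
Let $\rho:=\frac12|\nt u|^2$ and $\lambda:=\|u\|$. Since $\rho\leq(1+s)^2$, we have $\lambda\leq1+\delta$. If $\eta\geq\frac12$, then $\|u-x\|^2\leq(2+\delta)^2\lesssim\eta+\delta^2$, as required.

Let now $\eta<\frac12$. By \eqref{eq:wente}, $1-\varepsilon\leq|V(u)|\leq\lambda^3\leq(1+\delta)^3$. Consequently
\[
1-\varepsilon\leq\lambda\leq1+\delta,\qquad 1-|V(u/\lambda)|\lesssim\eta.
\]
Moreover, since $\av x=0$ and $\av\rho=\lambda^2$,
\[
\lambda^2|\beta(u/\lambda)|\leq\av|\rho-1|=2\av(\rho-1)_++1-\lambda^2\leq2(2\delta+\delta^2)+2\varepsilon\lesssim\eta.
\]
Theorem \ref{thm:core} yields $O\in O(3)$ with $\|u/\lambda-Ox\|^2\lesssim\eta$. As $\|u-u/\lambda\|=|\lambda-1|\leq\eta$, estimate \eqref{eq:isom} follows.
\end{proof}

\subsection{The case $n\geq4$}\label{sub:n}

Here the a priori bound makes $u$ bounded. The Poincar\'e deficit can then be estimated by the Cauchy--Schwarz inequality, as is done for Lipschitz maps in \cite[Section 3]{LZ}, and it remains to repeat the proof of Lemma \ref{lem:rot}. Constants may now depend on $n$ and $M$.

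\begin{proof}[Proof of Theorem \ref{thm:isomn}]
Assume that $u$ has mean zero and write $u=Ax+z$ as in Appendix \ref{app:sh}. Since $2(n-2)>n-1$, Morrey's inequality gives $\|u\|_{L^\infty}\lesssim1$, and hence also $|A|+\|z\|_{L^\infty}\lesssim1$. By Cauchy--Schwarz,
\[
\kappa:=\avn\big((1+s)^{n-1}-1\big)\leq(n-1)\avn s(1+s)^{n-2}\leq(n-1)(1+M)^{n-2}\delta.
\]
All singular values of $\nt u$ are at most $1+s$. Therefore $\|u\|^2\leq1+\kappa$, and
\[
1-\varepsilon\leq|V_n(u)|\leq\avn|u|(1+s)^{n-1}\leq\frac12+\frac12\avn|u|^2+C\kappa.
\]
These two bounds give $p(u)\lesssim\eta$, and so $\|z\|^2\lesssim\eta$ by \eqref{eq:gap}.

Since $|\nt z|\lesssim1+s$, distinguishing the cases $s\leq1$ and $s>1$ shows that $|\nt z|^{n-1}\lesssim|\nt z|^2+s^{n-1}$. We now use \eqref{eq:var}, and the orthogonality of $z$ to $J(Ax)=(\operatorname{cof}A)x$, to get
\begin{align*}
|V_n(u)-\det A|&=n\left|\int_0^1\avn\big\langle z,J(Ax+tz)-J(Ax)\big\rangle\,dt\right|\\
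&\lesssim\avn|z|\big(|\nt z|+|\nt z|^{n-1}\big)\lesssim\|z\|^2+\kappa\lesssim\eta.
\end{align*}
Thus $|\det A|\geq1-C\eta$. Write $A=OS$, with $O\in O(n)$ and $S$ symmetric and positive semidefinite. Then
\[
(u,Ox)=\tfrac1n\operatorname{Tr}S\geq|\det A|^{1/n}\geq\min\{1,|\det A|\}\geq1-C\eta,
\]
and finally $\|u-Ox\|^2=\|u\|^2+1-2(u,Ox)\lesssim\eta$.
\end{proof}

\section{The conformal case: Proof of Theorem \ref{thm:conf}}\label{sec:conf}

In this case $\beta(u)$ is removed by the balancing argument of \cite{Hersch}.

\begin{proof}[Proof of Theorem \ref{thm:conf}]
By scaling we may assume $D(u)=1$. Consider the continuous map
\[
F\colon B_1\to\R^3,\qquad F(a):=\frac12\av|\nt u|^2\phi_a.
\]
If $a\to a_0\in\St$, then $\phi_a(x)\to-a_0$ for every $x\neq a_0$. By dominated convergence, $F$ extends continuously to $\overline{B_1}$, with $F(a)=-a$ on $\St$. Hence $F(a)=0$ for some $a\in B_1$, since otherwise $-F/|F|$ would retract the ball onto its boundary.

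By conformal invariance, $\tilde u:=u\circ\phi_a^{-1}$ satisfies $D(\tilde u)=1$, $V(\tilde u)=V(u)$ and $\beta(\tilde u)=F(a)=0$. Theorem \ref{thm:core} gives $O\in O(3)$ with
\[
D(u-O\phi_a)=D(\tilde u-Ox)\leq c_0\big(1-|V(u)|\big)\leq c_0\Big(\frac1{|V(u)|}-1\Big).
\]
This is \eqref{eq:conf}, with $\phi=O\phi_a$ and $c_2=2c_0$.
\end{proof}

\begin{remark}\label{rem:sharp}
It would have been enough to know \eqref{eq:wente} with \textit{some} constant. Suppose only that $K:=\sup\{V(u):D(u)=1\}$ is finite, and let constants depend on $K$. Given $t\in(0,1]$, choose $u$ as in \eqref{eq:norm} with $V(u)\geq K-t^4$ and, by balancing, $\beta(u)=0$. Repeat Steps 1 and 3 of Proposition \ref{prop:key} for the nonnegative functional $G:=D+D^2-2V/K$, with the trivial bound $|g_j^{(4)}|\lesssim1$ in place of Step 2. The volume does not contribute to \eqref{eq:second}, so the outcome is $p(u)\lesssim t^2$. As in Lemma \ref{lem:rot}, it follows that $K-t^4\leq\det A+Ct^2\leq1+Ct^2$. Letting $t\to0$ gives $K\leq1$.
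\end{remark}

\appendix

\section{Integral identities for the volume}\label{app:vol}

By Stokes' theorem, $\int_{\Sn}f_1\,df_2\wedge\dots\wedge df_n$ is an alternating function of the smooth scalar functions $f_1,\dots,f_n$, and it vanishes if one of them is constant. Contracting it with the alternating tensor of $\R^n$ gives a \textit{symmetric} $n$-linear form on $\R^n$-valued maps, whose restriction to the diagonal is a multiple of $V_n$. In particular,
\begin{equation}\label{eq:var}
\frac{d}{dt}V_n(u+tz)=n\avn\langle z,J(u+tz)\rangle.
\end{equation}
By density, this holds for $u,z\in W^{1,q}(\Sn;\R^n)$ whenever $q>n-1$. For $n=3$ the symmetric form is
\begin{equation}\label{eq:T}
T(u,v,w):=\frac12\av\big\langle u,\ \partial_{\tau_1}v\wedge\partial_{\tau_2}w+\partial_{\tau_1}w\wedge\partial_{\tau_2}v\big\rangle.
\end{equation}
The polarization formula $24\,T(u,v,w)=\sum_{k,l=\pm1}kl\,V(u+kv+lw)$, together with \eqref{eq:wente} and homogeneity, gives
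\[
|T(u,v,w)|\leq\tfrac92\,\|u\|\,\|v\|\,\|w\|.
\]
Hence $T$ and $V$ extend continuously to $W^{1,2}(\St;\R^3)$, and as usual $V$ is understood in this sense. The extension agrees with the Lebesgue integral whenever $\langle u,J(u)\rangle\in L^1$. For bounded $u$ this follows by mollification. In general, apply \eqref{eq:cube} with $f=\min\{1,L/|u|\}$ and let $L\to\infty$.

\section{Spherical harmonics}\label{app:sh}

The eigenvalues of $-\Delta_{\Sn}$ are $k(k+n-2)$, $k=0,1,2,\dots$, and the eigenfunctions for $k=0$ and $k=1$ are the constants and the linear functions. A map $u\in W^{1,2}(\Sn;\R^n)$ with mean zero can thus be written as $u=Ax+z$, with $A\in\R^{n\times n}$ and with $z$ orthogonal to all affine maps, both in $L^2$ and for $(\cdot,\cdot)$. For matrices $A,B$ one has
\[
(Ax,Bx)=\avn\langle Ax,Bx\rangle=\tfrac1n\operatorname{Tr}(B^tA),
\]
so $p(u)=\|z\|^2-\avn|z|^2$. The eigenvalue for $k=2$ is $2n$, whence $\avn|z|^2\leq\frac{n-1}{2n}\|z\|^2$. It follows that
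\begin{equation}\label{eq:gap}
\|z\|^2\leq2p(u),\qquad\avn|z|^2\leq\frac{n-1}{n+1}\,p(u).
\end{equation}

\end{document}
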